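\documentclass[twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{euscript}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\A}{{\EuScript A}}
\newcommand{\cM}{{\EuScript M}}
\newcommand{\cP}{{\EuScript P}}
\newcommand{\cS}{{\EuScript S}}
\newcommand{\Ch}{\textup{Ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Iinj}{\textup{$I$-inj}}
\newcommand{\Jinj}{\textup{$J$-inj}}
\newcommand{\Icof}{\textup{$I$-cof}}
\newcommand{\Jcof}{\textup{$J$-cof}}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{Relative derived categories by filling cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A projective class determined by a set of small objects gives rise to a
cofibrantly generated model structure on unbounded chain complexes.
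We give a short proof of this theorem of Christensen from first principles.
A chain map is an acyclic fibration exactly when every cycle of its fibre
bounds an element of its source, and this one condition yields the lifting
property, the factorization and the generating cofibrations.
The proof works in any complete and cocomplete additive category.
We end with an example showing that smallness cannot be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The derived category of a ring is the homotopy category of a model structure
on unbounded chain complexes, and so is the pure derived category.
Both facts are cases of a theorem of Christensen \cite[Theorem~3.4]{ch}.
It says that a projective class determined by a set of small objects makes
the chain complexes into a cofibrantly generated model category, in which
maps out of the projectives detect the weak equivalences and fibrations, and
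the cofibrations have an explicit cellular description.

The purpose of this paper is to give a simpler proof of the whole of this
theorem. The idea is to keep track of where boundaries come from.
A chain map $p : X \to Y$ is a weak equivalence when every cycle of its fibre
$F(p) = X \oplus \Sigma^{-1}Y$ is a boundary. It is an acyclic fibration when
every cycle is the boundary of an element \emph{of the summand $X$}, in which
case we say that $X$ fills $F(p)$.
This condition accounts for the three substantial parts of the theorem.
To solve a lifting problem, we choose bounding elements in $X$, one cell at
a time.
To factor a map, we kill the cycles of its fibre and count the new cells as
part of the source. The result is again a fibre, and the new source fills it
by construction.
Finally, the cycles of $F(p)$ are the same thing as the lifting problems
posed by the generating cofibrations.

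I know of two earlier routes to the model structure in this generality.
The one taken in \cite{ch} and in \cite[Section~5]{chho} checks the
hypotheses of the recognition lemma for cofibrantly generated model
categories. It relies on the small object argument for both generating sets,
it identifies the acyclic fibrations by a chase in homology, and it must
compare the resulting cofibrations with the explicit ones afterwards.
The other, due to Christensen and Hovey \cite[Sections~2 and~4]{chho},
characterizes the cofibrant objects, cofibrations and acyclic cofibrations
in turn, constructs cofibrant replacements, and then converts these into
factorizations. Cofibrant generation is a further step.
Under different hypotheses, Gillespie \cite{gi} and Kelly \cite{ke} use the
correspondence between cotorsion pairs and model structures.
There are also explicit constructions for abelian groups \cite{st} and for
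global representations \cite{bbpsw}, which depend on special features of
those categories.

The proof below uses no existence theorem for model structures or
factorizations. It forms no pushouts and no kernels of fibrations, and it
works with the explicit cofibrations throughout, so that there is nothing to
identify at the end. It consists of three lemmas, each a few lines long,
followed by a direct check of the axioms. It does not need the category to be
abelian, which confirms for this theorem a suggestion made at the end of
\cite[Section~3]{ch} (see also the introduction to \cite{ke}).

The ingredients have a history. The filling criterion is a reformulation of
\cite[Lemma~3.2]{ch}, proved here in a shorter way.
Attaching cells to kill cycles goes back to Tate \cite{ta} and was used by
Hinich \cite{hi} to construct model structures. Iterating it until smallness
takes effect is the idea behind the small object argument \cite{qu,ho} and
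the theorem of Eklof and Trlifaj \cite{ektr}, and Lemma~\ref{le:kill} is an
elementary instance of that idea.
Lemma~\ref{le:null} refines the familiar induction showing that cell
complexes are K-projective in the sense of \cite{sp}.
Correcting a graded lift by a null-homotopy, and using a mapping cone to
factor a map, both occur in \cite[Section~2]{chho}.
What is added here is that the filling summand is carried through both
inductions, so that the two halves of ``acyclic fibration'' never have to be
arranged or used separately in the lifting and factorization arguments.

The paper is organized as follows. Sections~\ref{se:pc} and~\ref{se:mc} fix
terminology. Section~\ref{se:dc} contains the theorem and its proof.
Section~\ref{se:small}, which the proof does not use, shows that the theorem
is false without the smallness hypothesis.

\section{Projective classes}\label{se:pc}

In this section we state the hypotheses of the theorem.
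Let $\A$ be a complete and cocomplete additive category, for example a
complete and cocomplete abelian category.

A \dfn{$P$-element} of an object $A$ is a map $P \to A$.
A map is \dfn{$P$-epic} if it is surjective on $P$-elements, and a sequence
$A \to B \to C$ with zero composite is \dfn{$P$-exact} if $\A(P,-)$ takes it
to an exact sequence. For a collection $\cP$ of objects, ``$\cP$-epic'' and
``$\cP$-exact'' mean that the condition holds for all $P$ in $\cP$.

Following \cite{eimo}, we call $\cP$ a \dfn{projective class} if it contains
each $P$ for which all $\cP$-exact sequences are $P$-exact, and if every map
$A \to B$ extends to a $\cP$-exact sequence $P \to A \to B$ with $P$ in
$\cP$. The objects of $\cP$ will be called \dfn{projective}. By the first
condition they are closed under coproducts and retracts.
We write $K$ for the class of split monomorphisms with projective cokernel.

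For an ordinal $\gamma$, a \dfn{$\gamma$-sequence} in a cocomplete category
$\cM$ is a diagram $(X^{\alpha})_{\alpha<\gamma}$ whose value at each limit
ordinal is the colimit of the earlier values. An object $P$ is \dfn{small}
relative to a class of maps if there is a cardinal $\kappa$ such that
$\cM(P,-)$ preserves the colimit of every $\gamma$-sequence of maps in the
class, for every regular cardinal $\gamma \geq \kappa$.

\begin{defn}\label{de:det}
A projective class $\cP$ is \dfn{determined by a set $\cS$ of small objects}
if $\cS$ is a set of projectives such that
\begin{itemize}
\item[\textup{(a)}] every $\cS$-epic map is $\cP$-epic, and
\item[\textup{(b)}] every object of $\cS$ is small relative to $K$.
\end{itemize}
\end{defn}

For modules over a ring $R$, taking $\cS = \{R\}$ gives ordinary homological
algebra, and taking representatives of the finitely presented modules gives
pure homological algebra.

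\section{Model categories}\label{se:mc}

Here we recall the little that we need about model categories; see
\cite{dwsp} or \cite{ho} for the axioms. We abbreviate the left and right
lifting properties to LLP and RLP.

The only tool we use is the \dfn{retract argument}: if $f = qj$ and $f$ has
the LLP with respect to $q$, then a lift in the square $q \circ j = 1 \circ f$
exhibits $f$ as a retract of $j$, and so $f$ inherits every left lifting
property of $j$.
It shows that in any model category the cofibrations are the maps with the
LLP with respect to the acyclic fibrations, and the acyclic cofibrations are
the maps with the LLP with respect to the fibrations
\cite[Proposition~3.13]{dwsp}.

Given a set $I$ of maps, let $\Iinj$ denote the maps with the RLP with
respect to $I$, and $\Icof$ the maps with the LLP with respect to $\Iinj$.

\begin{defn}
A model category is \dfn{cofibrantly generated} by sets $I$ and $J$ if
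$\Icof$ consists of the cofibrations, $\Jcof$ consists of the acyclic
cofibrations, and the domains of the maps in $I$ and $J$ are small relative
to $\Icof$ and $\Jcof$, respectively.
\end{defn}

\section{The model structure}\label{se:dc}

In this section we prove the theorem. Fix a projective class $\cP$ on $\A$
which is determined by a set $\cS$ of small objects.

Let $\Ch$ be the category of unbounded chain complexes in $\A$, with
differentials of degree $-1$. A \dfn{graded map} between complexes is not
required to commute with the differentials.
The $P$-elements of a complex $X$ form a complex $\A(P,X)$ of abelian groups,
whose cycles are the \dfn{$P$-cycles} of $X$.
Let $\Sigma^{n}P$ be $P$ placed in degree $n$, and let $D^{n}P$ be the
complex $P \xrightarrow{1} P$ placed in degrees $n$ and $n-1$.
Chain maps $\Sigma^{n}P \to X$ are $P$-cycles of degree $n$, and chain maps
$D^{n}P \to X$ are $P$-elements of degree $n$.

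\begin{defn}\label{de:ch}
A chain map $f$ is a \dfn{weak equivalence} if $\A(P,f)$ is a
quasi-isomorphism for all projective $P$, and a \dfn{fibration} if it is
$\cP$-epic in each degree.
A complex is \dfn{cellular} if it is the colimit of a $\lambda$-sequence
$0 = C^{0} \to C^{1} \to \cdots$, for some ordinal $\lambda$, in which each
$C^{\alpha} \to C^{\alpha+1}$ is a degreewise split monomorphism whose
cokernel is a complex of projectives with zero differential.
A retract of a cellular complex is \dfn{cofibrant}.
A \dfn{cofibration} is a degreewise split monomorphism with cofibrant
cokernel.
\end{defn}

These are the classes of \cite[Definition~3.1]{ch}. As usual, a fibration or
cofibration is called \dfn{acyclic} if it is also a weak equivalence.
Choosing splittings, we see that $C$ is cellular if and only if, as a graded
object, it is a well-ordered sum
\begin{equation}\label{eq:cell}
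C = \bigoplus_{\alpha} Q^{\alpha}, \quad
\text{where each $Q^{\alpha}_{n}$ is projective and $d$ maps $Q^{\alpha}$
into } C^{\alpha} = \bigoplus_{\beta<\alpha} Q^{\beta}.
\end{equation}
In particular, a cofibration lies in $K$ in each degree.

The group $\Ch(\Sigma^{n}P,X)$ is the kernel of
$\A(P,X_{n}) \to \A(P,X_{n-1})$, and filtered colimits of abelian groups are
exact. So Definition~\ref{de:det}(b) gives:
\begin{equation}\label{eq:small}
\text{for $P \in \cS$, the complex $\Sigma^{n}P$ is small relative to maps
that are degreewise in $K$.}
\end{equation}
Since $\cS$ is a set, one infinite cardinal $\kappa$ serves for all $P$ and
$n$.

The \dfn{fibre} of a chain map $p : X \to Y$ is the complex
\[
F(p)_{n} = X_{n} \oplus Y_{n+1}, \qquad d(x,y) = (dx,\; px - dy).
\]
Up to a shift, $\A(P,F(p))$ is the mapping cone of $\A(P,p)$. Thus $p$ is a
weak equivalence if and only if every $P$-cycle of $F(p)$ is a boundary, for
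all projective $P$. We strengthen this condition as follows.

\begin{defn}
Let $E$ be a complex and let $U$ be a summand of its underlying graded
object. We say that $U$ \dfn{fills} $E$ if, for all projective $P$, every
$P$-cycle of $E$ is the boundary of a $P$-element of $U$.
\end{defn}

This says that each map $d : U_{n+1} \to \ker(E_{n} \to E_{n-1})$ is
$\cP$-epic, so by Definition~\ref{de:det}(a) it is enough to test it on the
objects of $\cS$. The following three lemmas say how to recognize a filling,
how to use one and how to make one.

\begin{lemma}\label{le:crit}
A chain map $p : X \to Y$ is an acyclic fibration if and only if $X$ fills
$F(p)$.
\end{lemma}

\begin{proof}
We work with $P$-elements for a projective $P$.
If $p$ is an acyclic fibration, then any cycle of $F(p)$ is a boundary
$d(x,y)$, and $y = px'$ for some $x'$. Hence $d(x,y) = d(x - dx',0)$.

Conversely, if $X$ fills $F(p)$, then $p$ is certainly a weak equivalence.
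Let $y$ be an element of $Y$. The cycle $(0,dy)$ equals $d(x,0) = (dx,px)$
for some $x$. This says that $(x,y)$ is a cycle, so $(x,y) = (dx',px')$ for
some $x'$. Thus $y = px'$.
\end{proof}

\begin{lemma}\label{le:null}
Suppose that $U$ fills $E$ and that $C$ is cofibrant. If $\psi : C \to E$ is
a graded map of degree $-1$ with $d\psi = -\psi d$, then $\psi = dh - hd$ for
some graded map $h : C \to U$ of degree $0$.
\end{lemma}

\begin{proof}
The conclusion passes to retracts of $C$, so let $C$ be as in
\eqref{eq:cell}. We define $h$ on $Q^{\alpha}$ by recursion on $\alpha$.
Suppose that $h$ is defined on $C^{\alpha}$ and that $dh = \psi + hd$ there.
Since $d$ maps $Q^{\alpha}$ into $C^{\alpha}$, the map $\psi + hd$ is defined
on $Q^{\alpha}$, and it satisfies
\[
d(\psi + hd) = -\psi d + (\psi + hd)d = 0 .
\]
Its restriction to $Q^{\alpha}_{n}$ is therefore a $Q^{\alpha}_{n}$-cycle of
$E$. Define $h$ on $Q^{\alpha}_{n}$ to be a $Q^{\alpha}_{n}$-element of $U$
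with this boundary.
\end{proof}

\begin{lemma}\label{le:kill}
Every complex $M$ is a subcomplex of a complex $E$ such that
$E = M \oplus C$ as a graded object, $C$ fills $E$, and $E/M$ is cellular.
\end{lemma}

\begin{proof}
Fix a regular cardinal $\gamma \geq \kappa$. We define complexes
$E^{\alpha} = M \oplus \bigoplus_{\beta<\alpha} Q^{\beta}$ for
$\alpha \leq \gamma$ by recursion. Given $E^{\alpha}$, let $Q^{\alpha}_{n+1}$
be the sum of one copy of $P$ for each $P \in \cS$ and each $P$-cycle
$z : P \to E^{\alpha}_{n}$, and let the differential on that copy be $z$.
Put $E = E^{\gamma}$ and $C = \bigoplus_{\alpha<\gamma} Q^{\alpha}$.
Then $E/M$ has the form \eqref{eq:cell}.
By \eqref{eq:small}, a $P$-cycle of $E$ with $P \in \cS$ comes from a
$P$-cycle of some $E^{\alpha}$ with $\alpha < \gamma$, so it is the boundary
of the corresponding copy of $P$ in $Q^{\alpha}$.
\end{proof}

\begin{thm}[Christensen]\label{th:dc}
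Let $\A$ be a complete and cocomplete additive category with a projective
class determined by a set $\cS$ of small objects. With the weak equivalences,
fibrations and cofibrations of Definition~\ref{de:ch}, $\Ch$ is a model
category. It is cofibrantly generated by
\[
I = \{ \Sigma^{n-1}P \to D^{n}P \mid P \in \cS,\ n \in \Z \}
\quad\text{and}\quad
J = \{ 0 \to D^{n}P \mid P \in \cS,\ n \in \Z \} .
\]
All objects are fibrant, and the cofibrant objects are those of
Definition~\ref{de:ch}.
\end{thm}

\begin{proof}
Limits and colimits exist degreewise. The two-out-of-three axiom, the retract
axiom and the last sentence of the theorem are immediate from
Definition~\ref{de:ch}.

\smallskip
\emph{Cofibrations lift against acyclic fibrations.}
Let $i : A \to B$ be a cofibration with cokernel $\pi : B \to C$, let
$p : X \to Y$ be an acyclic fibration, and let $u : A \to X$ and
$v : B \to Y$ be chain maps with $pu = vi$.
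As $i$ is degreewise split, there is a graded map $g : B \to X$ with $gi = u$.
Its failure to be a lift is the graded map
\[
\phi = (dg - gd,\; pg - v) : B \longrightarrow F(p)
\]
of degree $-1$. We have $\phi i = 0$ and
$d\phi = (-dgd,\; dv - pgd) = -\phi d$.
Hence $\phi = \psi\pi$ for a graded map $\psi : C \to F(p)$ with
$d\psi = -\psi d$. By Lemmas~\ref{le:crit} and~\ref{le:null},
$\psi = (dh - hd,\; ph)$ for some graded map $h : C \to X$.
Then $\ell = g - h\pi$ satisfies $d\ell = \ell d$, $p\ell = v$ and
$\ell i = u$.

\smallskip
\emph{Every map is a cofibration followed by an acyclic fibration.}
Given $f : X \to Y$, apply Lemma~\ref{le:kill} to $M = F(f)$, and let $Z$ be
the graded object $X \oplus C$. Then $E_{n} = Z_{n} \oplus Y_{n+1}$. Since
$d(0,y) = (0,-dy)$, the differential of $E$ has the form
\[
d(z,y) = (d_{Z}z,\; pz - dy)
\]
for graded maps $d_{Z} : Z \to Z$ and $p : Z \to Y$, which restrict to
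$d_{X}$ and $f$ on $X$. The equation $d^{2} = 0$ says that $d_{Z}^{2} = 0$
and $pd_{Z} = dp$. Thus $f$ is a composite of chain maps
$X \to Z \xrightarrow{p} Y$, and $E = F(p)$.
The first map is degreewise split with cokernel $Z/X = E/M$, so it is a
cofibration. Since $Z$ contains $C$, it fills $F(p)$, and $p$ is an acyclic
fibration by Lemma~\ref{le:crit}.

\smallskip
\emph{The other factorization and lifting axioms.}
Given $f : X \to Y$, let $D$ be the sum of one copy of $D^{n}P$ for each
$n$, each $P \in \cS$ and each $P$-element of $Y_{n}$. Then $f$ factors as
\[
X \xrightarrow{\ j\ } X \oplus D \xrightarrow{\ q\ } Y ,
\]
where $q$ is degreewise $\cS$-epic and hence a fibration.
The complex $D$ is contractible, and it is cellular with two layers, so $j$
is an acyclic cofibration. Moreover $j$ has the LLP with respect to
fibrations, because each $0 \to D^{n}P$ does.
If $f$ is an acyclic cofibration, then $q$ is acyclic by two-out-of-three, so
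$f$ lifts against $q$ by the first step. By the retract argument, $f$ has the
LLP with respect to fibrations.

So $\Ch$ is a model category. Both factorizations are functorial, since their
cells are indexed by all cycles or all elements and no choices are made.

\smallskip
\emph{Cofibrant generation.}
A map lies in $\Jinj$ if and only if it is degreewise $\cS$-epic, that is, a
fibration. A commutative square from $\Sigma^{n-1}P \to D^{n}P$ to
$p : X \to Y$ consists of $P$-elements $x$ of $X_{n-1}$ and $y$ of $Y_{n}$
with $dx = 0$ and $px = dy$. This is a $P$-cycle $(x,y)$ of $F(p)$, and a
lift is a $P$-element $x'$ of $X_{n}$ with $d(x',0) = (x,y)$.
By Lemma~\ref{le:crit}, $\Iinj$ is therefore the class of acyclic fibrations.
It follows, as recalled in Section~\ref{se:mc}, that $\Icof$ and $\Jcof$ are
the cofibrations and the acyclic cofibrations.
The domains of the maps in $I$ are small relative to the cofibrations by
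\eqref{eq:small}, and those of the maps in $J$ are zero.
\end{proof}

\section{The smallness hypothesis}\label{se:small}

The model category axioms were verified using smallness only once, in
Lemma~\ref{le:kill}. In this section we show that this use cannot be avoided.
It is known that particular constructions of relative resolutions can fail
for unbounded complexes \cite{cnps}; in the example below there is no
resolution at all.

Let $k$ be a field, and write $NV$ for the double dual of a vector space $V$.
Let $\A$ be the category of vector spaces $V$ equipped with a linear map
$a : NV \to V$ such that $a \circ Na = 0$. This is a trivial extension in the
sense of \cite{fgr}.
Since $N$ is exact, kernels and cokernels are formed on the underlying
spaces, and so are products. Thus $\A$ is abelian and complete.
The forgetful functor has a left adjoint $TV = V \oplus NV$, with
$a(s,t) = (0,s)$ for $s \in NV$ and $t \in NNV$.
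The objects $TV$ have coproducts and every object is the cokernel of a map
between two of them, so $\A$ is cocomplete.

The retracts of the objects $TV$ form a projective class, and
$\cS = \{Tk\}$ satisfies Definition~\ref{de:det}(a). The weak equivalences
are the quasi-isomorphisms and the fibrations are the degreewise surjections.

\begin{prop}
For this projective class, no model structure on $\Ch$ has the weak
equivalences and fibrations of Definition~\ref{de:ch}.
\end{prop}

\begin{proof}
Let $M$ have $k$ in every degree, with $a = 0$ and $d = 0$. A model structure
would provide a quasi-isomorphism $Q \to M$ such that $0 \to Q$ lifts against
the acyclic fibrations $D^{n+1}TQ_{n} \to D^{n+1}Q_{n}$.
As $\Ch(Q,D^{n+1}B) = \A(Q_{n},B)$, each $Q_{n}$ would be projective.

For $B$ in $\A$, write $\bar{B}$ for the cokernel of $a : NB \to B$. The map
$a$ induces a natural sequence of vector spaces
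$0 \to N\bar{B} \to B \to \bar{B} \to 0$. This is exact when $B = TV$, and
hence for all projective $B$. So we have a short exact sequence of complexes
\[
0 \longrightarrow N\bar{Q} \longrightarrow Q \longrightarrow \bar{Q}
\longrightarrow 0 .
\]
The quasi-isomorphism $Q \to M$ factors through $\bar{Q}$, so
$k \cong H_{n}Q \to H_{n}\bar{Q}$ is injective. The long exact sequence
therefore breaks into short exact sequences
\[
0 \longrightarrow k \longrightarrow H_{n}\bar{Q} \longrightarrow
N H_{n-1}\bar{Q} \longrightarrow 0 .
\]
Dualizing preserves finite dimensions and strictly increases infinite ones,
so $\dim H_{n}\bar{Q} > \dim H_{n-1}\bar{Q}$ for all $n \in \Z$.
This is an infinite descending chain of cardinals, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bbpsw}
M.~Barrero, T.~Barthel, L.~Pol, N.~Strickland and J.~Williamson,
\emph{Global representation theory: homological foundations},
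arXiv:2505.21449.

\bibitem{cnps}
W.~Chach\'olski, A.~Neeman, W.~Pitsch and J.~Scherer,
\emph{Relative homological algebra via truncations},
Doc. Math. \textbf{23} (2018), 895--937.

\bibitem{ch}
J.~D. Christensen, \emph{Derived categories and projective classes},
arXiv:math/9912157.

\bibitem{chho}
J.~D. Christensen and M.~Hovey,
\emph{Quillen model structures for relative homological algebra},
Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 261--293.

\bibitem{dwsp}
W.~G. Dwyer and J.~Spalinski, \emph{Homotopy theories and model categories},
Handbook of algebraic topology, North-Holland, 1995, 73--126.

\bibitem{eimo}
S.~Eilenberg and J.~C. Moore,
\emph{Foundations of relative homological algebra},
Mem. Amer. Math. Soc. \textbf{55} (1965).

\bibitem{ektr}
P.~C. Eklof and J.~Trlifaj, \emph{How to make Ext vanish},
Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem{fgr}
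R.~M. Fossum, P.~A. Griffith and I.~Reiten,
\emph{Trivial extensions of abelian categories},
Lecture Notes in Math. 456, Springer, 1975.

\bibitem{gi}
J.~Gillespie, \emph{The derived category with respect to a generator},
arXiv:1406.2514.

\bibitem{hi}
V.~Hinich, \emph{Homological algebra of homotopy algebras},
Comm. Algebra \textbf{25} (1997), 3291--3323.

\bibitem{ho}
M.~Hovey, \emph{Model categories},
Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{ke}
J.~Kelly, \emph{Homotopy in exact categories}, arXiv:1603.06557.

\bibitem{qu}
D.~G. Quillen, \emph{Homotopical algebra},
Lecture Notes in Math. 43, Springer, 1967.

\bibitem{sp}
N.~Spaltenstein, \emph{Resolutions of unbounded complexes},
Compositio Math. \textbf{65} (1988), 121--154.

\bibitem{st}
N.~P. Strickland, \emph{The model structure for chain complexes},
arXiv:2001.08955.

\bibitem{ta}
J.~Tate, \emph{Homology of Noetherian rings and local rings},
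Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
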